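\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bo}{\mathrm{box}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity, sparse minors and subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
The boxicity of a graph is the least dimension in which it is the intersection graph of axis-parallel boxes. Esperet showed that it is not bounded by any linear function of the Colin de Verdi\`ere invariant $\mu$. In the first part of this paper, we prove that it is bounded by a linear function of the topological counterpart of $\mu$, the invariant $\sigma$ of van der Holst and Pendavingh. For this we show that a graph of boxicity more than $8s+1$ contains every connected graph with $s$ edges as a minor. In the second part, we prove that boxicity of order $s\log s$ forces a subdivision of every such graph. These three bounds are optimal up to constant factors. For stars, the last one is the recent $O(\Delta\log\Delta)$ bound for graphs of maximum degree $\Delta$. We also obtain the bound $O(t^2\log t)$ for graphs with no subdivision of $K_t$, the optimal bound $O(t\log t)$ for graphs with no immersion of $K_t$, and corresponding results on poset dimension.
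\end{abstract}
\maketitle

\section{Introduction}

A \emph{$d$-box} is a product of $d$ closed real intervals. The \emph{boxicity} $\bo(G)$ of a graph $G$, defined by Roberts~\cite{Rob69}, is the least $d\ge1$ for which the vertices of $G$ can be represented by $d$-boxes so that two boxes meet exactly when their vertices are adjacent. Equivalently, it is the least number of interval supergraphs of $G$ such that each non-edge of $G$ is a non-edge of one of them.

\smallskip

Linear forests have boxicity 1, outerplanar graphs have boxicity at most 2~\cite{Sch84}, and planar graphs have boxicity at most 3~\cite{Tho86}. These are precisely the graphs whose Colin de Verdi\`ere invariant $\mu$ is at most 1, 2 and 3~\cite{Col90}. Esperet~\cite{Esp16} collected further evidence for the inequality $\bo(G)\le\mu(G)$, and then showed that it fails even up to a constant factor: some graphs have boxicity $\Omega(\mu\sqrt{\log\mu})$. In the other direction, Esperet and Wiechert~\cite{EW18} proved that $K_t$-minor-free graphs have boxicity $O(t^2\log t)$, which gives the upper bound $O(\mu^2\log\mu)$.

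\smallskip

The invariant $\mu$ is defined spectrally. Van der Holst and Pendavingh~\cite{HP09} introduced a topological counterpart $\sigma$, whose definition is recalled in Section~\ref{sec:sigma}. Like $\mu$, it is minor-monotone, and it is at most 1, 2, 3 and 4 exactly on linear forests, outerplanar graphs, planar graphs and linklessly embeddable graphs. Kalu\v za and Tancer~\cite{KT22} proved that $\mu(G)\le\sigma(G)$ for every graph $G$.

In the first part of this paper, we prove that
\[\bo(G)=O(\sigma(G))\]
(Theorem~\ref{th:sigma}). So the pattern seen in the theorems of Scheinerman and Thomassen does continue in all dimensions, up to a constant factor, once $\mu$ is replaced by $\sigma$. The combinatorial half of the proof is Theorem~\ref{th:minor}: if $H$ has $s$ edges and no isolated vertex, then $H$-minor-free graphs have boxicity at most $8s+1$. The results of~\cite{EW18,HOQRS17} give $O(s\log s)$ here. The topological half is that there are graphs with $O(k)$ edges and $\sigma>k$.

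\medskip

In the second part, we turn to subdivisions. We prove that graphs with no subdivision of such a graph $H$ have boxicity $O(s\log s)$ (Corollary~\ref{cor:sub}). When $H$ is a star, this says that graphs of maximum degree $\Delta$ have boxicity $O(\Delta\log\Delta)$. That case was a long-standing problem in the dimension theory of posets. After progress by Scott and Wood~\cite{SW20}, it was recently settled by Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS26}, matching the lower bound of Erd\H os, Kierstead and Trotter~\cite{EKT91}. Majumder and Mathew~\cite{MM26} then obtained $O(d\log\Delta)$ for $d$-degenerate graphs, and our proof builds on theirs. For $H=K_t$ we get $O(t^2\log t)$, whereas the bound that follows from~\cite{EW18} is, to our knowledge, of order $t^4$.

\smallskip

We derive this from a bound that holds for all graphs. Let $\nabla(G)$ be the least positive integer $a$ such that $|E(J)|\le a|V(J)|$ whenever a subgraph of $G$ is obtained from a graph $J$ by subdividing each edge at most once. Theorem~\ref{th:main} states that if $G$ has no subdivision of $K_r$, then
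\[\bo(G)=O(\nabla(G)\log r).\]
It follows that the maximum boxicity of graphs with no $K_t$-immersion is $\Theta(t\log t)$. We also obtain the bounds $O(\sqrt k\log k)$ for $k$-planar graphs and $O(\mu\log^{3/2}\mu)$ for all graphs. In these last two cases, and for subdivisions of $K_t$, a gap of at most a logarithmic factor remains.

\section{Boxicity and sparse minors}\label{sec:minors}

Graphs are finite and simple. We write $N[u]$ for the closed neighborhood of a vertex $u$, and $N(C)$ for the set of vertices outside a set $C$ that have a neighbor in $C$. A linear order on $V(G)$ \emph{separates} a non-edge if one of its ends precedes the whole closed neighborhood of the other.

A \emph{block forest} of $G$ is a rooted forest whose nodes, called \emph{blocks}, are disjoint and possibly empty sets with union $V(G)$, such that the ends of each edge of $G$ lie in comparable blocks. Here two blocks are \emph{comparable} if they are equal or one is an ancestor of the other. We write $C(P)$ for the union of a block $P$ and its descendants. Note that $N(C(P))$ is contained in the union of the proper ancestors of $P$. Listing the blocks \emph{top-down} means listing each block before its descendants.

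The next lemma combines a standard construction with the use of a rooted tree by Chandran and Sivadasan~\cite{CS07}.

\begin{lem}\label{lem:orders}
Let $G$ be a graph with a block forest. If there are $b$ linear orders on $V(G)$ that together separate all non-edges whose ends lie in comparable blocks, then $\bo(G)\le b+1$.
\end{lem}

\begin{proof}
View an order as an injection $\pi\colon V(G)\to\mathbb R$, and give each vertex $u$ the interval $[\min\pi(N[u]),\pi(u)]$. The intervals of two adjacent vertices both contain the position of the earlier one. If $v$ precedes $N[u]$, then the intervals of $u$ and $v$ are disjoint.

For the last interval graph, number the blocks in preorder. Give the vertices of a block $P$ the interval spanned by the numbers of $P$ and its descendants. Two such intervals meet if and only if the blocks are comparable.
\end{proof}

A \emph{model} of a graph $H$ in $G$ is a family $(X_i)_{i\in V(H)}$ of disjoint non-empty connected vertex sets of $G$, with an edge between $X_i$ and $X_j$ for each edge $ij$ of $H$. Thus $H$ is a minor of $G$ when it has a model in $G$. The block forest used below comes from the cops-and-robber strategy of Andreae~\cite{And86}; see also~\cite{HOQRS17}.

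\begin{thm}\label{th:minor}
Let $H$ be a graph with $s\ge1$ edges and no isolated vertex. If $H$ is not a minor of $G$, then $\bo(G)\le 8s+1$.
\end{thm}

\begin{proof}
We construct a block forest whose blocks are labeled by vertices of $H$. At each step we are given a connected set $C$, which remains to be partitioned, and a set $J\subseteq V(H)$. We are also given earlier blocks $(X_j)_{j\in J}$ forming a model of $H[J]$, such that $X_j$ has label $j$ and has a neighbor in $C$, and $N(C)\subseteq\bigcup_{j\in J}X_j$. Initially $C$ is a component of $G$ and $J=\emptyset$.

Since $H$ is not a minor of $G$, there is a vertex $i\in V(H)\setminus J$. Pick $x_0\in C$. For each neighbor $j\in J$ of $i$, take a shortest path in $G[C]$ from $x_0$ to a vertex with a neighbor in $X_j$. If there is no such $j$, take the one-vertex path $x_0$. Number these at most $\deg_H(i)$ paths. Their union $X_i$ is a new block with label $i$, and it extends the model to $H[J\cup\{i\}]$. We continue in each component $C'$ of $G[C\setminus X_i]$, keeping the sets of the model that have a neighbor in $C'$. The first block created in $C'$ is a child of $X_i$.

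\smallskip

For each $i\in V(H)$ and $1\le h\le\deg_H(i)$, each parity and each direction, we define an order as follows. Go top-down through the blocks with label $i$. In each of them, list the vertices of the $h$-th path (if it exists) whose position on the path has the given parity, in the given direction. Call these vertices \emph{active}, and put all other vertices after them. This gives $4\sum_i\deg_H(i)=8s$ orders.

\smallskip

Let $uv$ be a non-edge with $v$ in a block $P$ and $u\in C=C(P)$. Let $i$ be the label of $P$, and choose $h$ and the parity so that $v$ is active. By construction, no vertex of $N(C)$ lies in a block with label $i$, so none is active. The vertices of $C\setminus P$ come after $v$. It remains to consider the active vertices of $N[u]\cap P$. They are pairwise at distance at most 2 in $G[C]$, so their positions on the $h$-th path differ by at most 2. These positions have the same parity as that of $v$, and $v\notin N[u]$. Hence they all lie on one side of $v$, and in one of the two directions $v$ precedes $N[u]$. The result follows from Lemma~\ref{lem:orders}.
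\end{proof}

The complement of a perfect matching on $2n$ vertices has boxicity $n$~\cite{Rob69}, and it has no $H$-minor if $2n<|V(H)|$. So Theorem~\ref{th:minor} is optimal up to a constant factor for every graph $H$ of bounded average degree.

\section{Boxicity and the invariant of van der Holst and Pendavingh}\label{sec:sigma}

We recall the definition of $\sigma$ from~\cite{HP09}; see also~\cite{KT22}. In a CW complex $\cC$, the \emph{vertices} of a cell are those of the smallest subcomplex containing it. Two cells are \emph{disjoint} if they have no common vertex. We write $\cC[U]$ for the subcomplex of cells having all their vertices in $U$. A \emph{closure} of $G$ is a CW complex $\cC$ with 1-skeleton $G$, such that all homotopy groups of $\cC[U]$ are trivial whenever $G[U]$ is connected.

A continuous map $f\colon\cC\to\mathbb R^k$ is \emph{even} if any two disjoint cells $\alpha,\beta$ satisfy the following. If $\dim\alpha+\dim\beta<k$, then their images do not meet. If $\dim\alpha+\dim\beta=k$, then their images have even intersection number; that is, the map
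\[\Phi(x,y)=\frac{f(x)-f(y)}{\|f(x)-f(y)\|}\in S^{k-1}\]
has even degree on the boundary of $\alpha\times\beta$. The invariant $\sigma(G)$ is the least $k$ such that the closures of $G$ have an even map to $\mathbb R^k$. It is positive when $G$ has at least two vertices.

\smallskip

We will use the following lemma of Gale, much as in B\'ar\'any's proof of Kneser's conjecture~\cite{Bar78}.

\begin{lem}{\cite{Gal56}}\label{lem:gale}
If $n\ge 2m+k$, there are $n$ points on the sphere $S^k$ such that every open hemisphere contains at least $m$ of them.
\end{lem}

\begin{lem}\label{lem:exp}
For every $j\ge1$ there is a connected graph $H_j$ with $9j$ vertices and at most $414j$ edges, in which every set of at least $3j$ vertices induces exactly one component with at least $j$ vertices.
\end{lem}

\begin{proof}
Take a path on $n=9j$ vertices. Choose $45n$ ordered pairs of vertices independently and uniformly at random, and add them as edges, ignoring loops and repetitions. Two given disjoint sets of size $j$ are joined by no edge with probability at most $(1-2/81)^{45n}\le e^{-10n/9}<3^{-n}$. There are at most $3^n$ pairs of disjoint sets, so in some outcome $H_j$ any two disjoint sets of size $j$ are joined by an edge.

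Let $|A|\ge3j$. Then $H_j[A]$ has at most one component with at least $j$ vertices. If it had none, some union of its components would have between $j$ and $2j$ vertices. This union would have no edge to the at least $j$ other vertices of $A$, a contradiction.
\end{proof}

As in the comparisons of $\sigma$ with $\mu$ in~\cite{HP09,KT22}, we map a sphere cut by hyperplanes into the closure. The difference is that a hemisphere need not induce a connected subgraph. We only use that it has a distinguished component.

\begin{thm}\label{th:sigma}
There is a constant $c_1$ such that $\bo(G)\le c_1\sigma(G)$ for every graph $G$ with at least two vertices.
\end{thm}

\begin{proof}
Let $k=\sigma(G)$, and let $f\colon\cC\to\mathbb R^k$ be an even map of a closure of $G$. We show that $H_j$ is not a minor of $G$ if $3j\ge k$. Theorem~\ref{th:minor} then gives $\bo(G)\le 8\cdot414\lceil k/3\rceil+1$. So suppose that $G$ contains a model $(X_i)$ of $H_j$.

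\smallskip

Let $\cD$ be the subcomplex of $\cC\times\cC$ formed by the products of disjoint cells. We write $\tau$ both for the exchange of coordinates in $\cD$ and for the antipodal map of a sphere. All chains have coefficients in $\mathbb Z_2$. Give $S^{k-1}$ the cell structure with two hemispheres $e_i,\tau e_i$ in each dimension $i<k$, so that $\partial e_i=(1+\tau)e_{i-1}$.

The map $\Phi$ is defined on the $(k-1)$-skeleton of $\cD$ and commutes with $\tau$. After an equivariant homotopy it is cellular, and induces an equivariant chain map $\phi$ in dimensions less than $k$. Since $f$ is even,
\begin{equation}\label{eq:even}
\phi(\partial z)=0\quad\text{for every $k$-chain $z$ of $\cD$.}
\end{equation}

By Lemma~\ref{lem:gale}, we can place the vertices $i$ of $H_j$ at points $p_i\in S^k$ so that each open hemisphere contains at least $3j$ of them. Let $\Sigma$ be a centrally symmetric triangulation of $S^k$ that refines the arrangement of the hyperplanes $p_i^\perp$. For a simplex $F$ of $\Sigma$, let $A(F)$ be the set of vertices $i$ such that $\langle p_i,\cdot\rangle>0$ on the relative interior of $F$. Then $|A(F)|\ge 3j$, the sets $A(F)$ and $A(\tau F)$ are disjoint, and $A(F')\subseteq A(F)$ for each face $F'$ of $F$.

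Let $U(F)$ be the union of the sets $X_i$, over all $i$ in the unique component of $H_j[A(F)]$ with at least $j$ vertices. Then $G[U(F)]$ is connected and $U(F)\cap U(\tau F)=\emptyset$. By uniqueness, $U(F')\subseteq U(F)$ for each face $F'$ of $F$. Hence
\[\cD(F)=\cC[U(F)]\times\cC[U(\tau F)]\]
is a non-empty acyclic subcomplex of $\cD$, with $\cD(F')\subseteq\cD(F)$ and $\cD(\tau F)=\tau\cD(F)$.

We define an equivariant chain map $\psi$ from $\Sigma$ to $\cD$ by induction on the dimension, treating one simplex $F$ in each antipodal pair. If $F$ is a vertex, $\psi(F)$ is any vertex of $\cD(F)$. Otherwise $\psi(\partial F)$ is a reduced cycle of $\cD(F)$, and $\psi(F)$ is a chain of $\cD(F)$ with this boundary.

\smallskip

The reduced homology of $\Sigma$ vanishes below dimension $k$. Starting from a vertex $y_0$, we can therefore find $i$-chains $y_i$ of $\Sigma$ with $\partial y_i=(1+\tau)y_{i-1}$ for $1\le i\le k$. We claim that $\phi\psi(y_i)\in\{e_i,\tau e_i\}$ for $i<k$. This is clear for $i=0$. If it holds for $i-1$, then $\partial\phi\psi(y_i)=(1+\tau)e_{i-1}\ne0$, which excludes the other two $i$-chains, $0$ and $(1+\tau)e_i$. It follows that $\phi(\partial\psi(y_k))=(1+\tau)e_{k-1}\neq0$, contradicting~\eqref{eq:even}.
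\end{proof}

Graphs on $n$ vertices have $\sigma\le n-1$~\cite{HP09}, so complements of perfect matchings show that Theorem~\ref{th:sigma} is optimal up to the value of $c_1$. We do not know whether one can take $c_1=1$.

\begin{remark}
The proof shows that $\sigma(H_j)>3j$, while $\mu(H_j)=O(\sqrt j)$ by Pendavingh's bound in terms of the number of edges~\cite{Pen98}. So $\sigma$ can be quadratic in $\mu$. Examples with $\sigma=\Omega(\mu^{4/3})$ were given in~\cite{KT22}.
\end{remark}

\section{Boxicity and subdivisions}\label{sec:sub}

In a tree-decomposition, an \emph{adhesion set} is the intersection of two adjacent bags, and the \emph{adhesion} is the largest size of such a set. The \emph{torso} of a bag $B$ is obtained from $G[B]$ by turning the intersections of $B$ with its adjacent bags into cliques. A \emph{layering} is a partition $V_0,V_1,\ldots$ of the vertex set such that each edge lies within one layer or joins two consecutive layers. A graph has \emph{layered treewidth} at most $h$ if it has a layering and a tree-decomposition such that each bag meets each layer in at most $h$ vertices.

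We need the structure theorem of Grohe and Marx in the following form.

\begin{thm}{\cite{GM15,ErW19,GSW25,DMW17}}\label{th:struct}
There is a constant $c$ such that the following holds for all $r\ge2$, with $h=r^c$. Every graph with no subdivision of $K_r$ has a tree-decomposition of adhesion at most $h$ in which each torso either
\begin{enumerate}
\item[(a)] has at most $h$ vertices of degree more than $h$, or
\item[(b)] has layered treewidth at most $h$ after the deletion of at most $h$ vertices.
\end{enumerate}
\end{thm}

In~\cite{GM15} the torsos of the second kind are almost embeddable in a surface. The polynomial bounds are due to Erde and Wei\ss auer~\cite{ErW19} and to Gorsky, Seweryn and Wiederrecht~\cite{GSW25}. Dujmovi\'c, Morin and Wood~\cite{DMW17} bound the layered treewidth of an almost embeddable graph without apex vertices by a polynomial in its parameters.

We also use a lemma of Majumder and Mathew, and recall its short proof.

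\begin{lem}{\cite{MM26}}\label{lem:levels}
Let $1\le d\le\Delta$, and let $G$ be a $d$-degenerate graph of maximum degree at most $\Delta$. There is a map $\ell\colon V(G)\to\mathbb Z$ such that each vertex $v$ has at most $9d$ neighbors $x$ with $\ell(x)\ge\ell(v)$, and $|\ell(u)-\ell(v)|\le\lceil\log_2 (4\Delta)\rceil$ for each edge $uv$.
\end{lem}

\begin{proof}
Orient $G$ with out-degrees at most $d$. The system
\[w(v)=1+\frac1{4d}\sum_{x\to v}w(x)+\frac1{4\Delta}\sum_{v\to y}w(y)\]
has a solution with $w\ge1$, since its matrix is non-negative with column sums at most $1/2$. Let $\ell=\lfloor\log_2w\rfloor$. An in-neighbor $x$ of $v$ with $\ell(x)\ge\ell(v)$ has $w(x)>w(v)/2$, so there are fewer than $8d$ of them. The weights of adjacent vertices differ by a factor of at most $4\Delta$.
\end{proof}

For an integer $p\ge2$, call a graph \emph{$p$-tame} if it has a tree-decomposition of adhesion at most $p$ in which each torso has at most $p$ vertices of degree more than $p$. Most of the work is to prove that such a graph has boxicity $O(\nabla(G)\log p)$. The first step is a block forest in which the number of neighbors of a vertex in higher blocks is bounded independently of $p$.

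For a block $P$, let $P^+$ be the graph on $P$ in which two vertices are adjacent if they are adjacent in $G$ or have a common neighbor in $C(P)\setminus P$.

\begin{lem}\label{lem:blocks}
Let $G$ be $p$-tame, and let $a=\nabla(G)$ and $\Delta=19p$. Then $G$ has a block forest such that for every block $P$,
\begin{enumerate}
\item[(i)] $|N(C(P))|\le\Delta$, and each vertex of $C(P)$ has fewer than $5a$ neighbors in $N(C(P))$;
\item[(ii)] each closed neighborhood in $P^+$ has at most $\Delta$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex set \emph{closed} if each vertex outside it has fewer than $5a$ neighbors in it. The smallest closed superset $\cl(X)$ of a set $X$ is obtained by repeatedly adding a vertex with at least $5a$ neighbors in the current set. If $m$ vertices are added, counting edges gives $5am\le a(|X|+m)$. Hence $|\cl(X)|\le\frac54|X|$.

At each step of the construction we are given a connected set $C$ such that $S=N(C)$ has at most $8p$ vertices, and each vertex of $C$ has fewer than $5a$ neighbors in $S$. Initially $C$ is a component of $G$.

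Fix a tree-decomposition showing that $G$ is $p$-tame. Like every tree-decomposition, it has a bag $B$ such that each component of $G-B$ contains at most $|S|/2$ vertices of $S$. Let $Z$ be the torso of $B$, let $Y$ be its set of vertices of degree more than $p$, and pick $x_0\in C$. Put
\[S_0=S\cup\{x_0\},\qquad S_1=\cl(S_0\cup Y),\qquad S_2=\cl(S_0\cup B).\]
Then $S_1\subseteq S_2$ and $|S_1|\le13p$. We create a non-empty block $P_1=C\cap S_1$ with a single child $P_2=C\cap(S_2\setminus S_1)$. Below $P_2$, we continue in each component of $G[C\setminus S_2]$.

\smallskip

To see that we can continue, consider a component $K$ of $G-B$. The set $N(K)$ is contained in the intersection of $B$ with an adjacent bag, so it is a clique of $Z$ of size at most $p$. Let
\[Q(K)=\cl\bigl(N(K)\cup(S_0\cap K)\bigr).\]
Then $|Q(K)|\le\frac54(p+4p+1)\le8p$. A vertex of $K$ has all its neighbors in $K\cup N(K)$. By induction on the order in which vertices are added to $S_0\cup B$, we get
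\begin{equation}\label{eq:local}
S_2\cap(K\cup N(K))\subseteq Q(K).
\end{equation}
A component $C'$ of $G[C\setminus S_2]$ lies in some such $K$, and $N(C')\subseteq S_2$. So $|N(C')|\le8p$ by~\eqref{eq:local}. As $S_2$ is closed, each vertex of $C'$ has fewer than $5a$ neighbors in $N(C')$.

\smallskip

The block $P_1$ satisfies (i) by the assumption on $C$, and (ii) since $|P_1|\le13p$. The block $P_2$ satisfies (i) since $C(P_2)=C\setminus S_1$, the set $S_1$ is closed, and $N(C\setminus S_1)\subseteq S_1$.

It remains to check (ii) at a vertex $x\in P_2$. Note that $C(P_2)\setminus P_2$ is disjoint from $B$. If $x$ lies in a component $K$ of $G-B$, then by~\eqref{eq:local} its closed neighborhood in $P_2^+$ is contained in $Q(K)$. If $x\in B$, then each of its neighbors in $P_2^+$ lies in $N_Z[x]$, or in $Q(K)$ for a component $K$ with $x\in N(K)$. For such a component we have $N(K)\subseteq N_Z[x]$, so all these sets are contained in $\cl(S_1\cup N_Z[x])$. Since $x\notin Y$, this set has at most $\frac54(13p+p+1)\le19p$ vertices.
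\end{proof}

The vertices below a block can have exponentially many different neighborhoods in a set of size $\Delta$. The next lemma covers these neighborhoods by polynomially many small sets. The argument is familiar from kernelization in sparse graphs~\cite{Gaj17}.

\begin{lem}\label{lem:traces}
Let $a=\nabla(G)$ and $\Delta\ge2$, and let $X$ and $U$ be disjoint vertex sets of $G$. Suppose that each vertex of $U$ has fewer than $5a$ neighbors in $X$, and that each vertex of $X$ shares a neighbor in $U$ with fewer than $\Delta$ other vertices of $X$. Then there is a family of subsets of $X$, each of size at most $\min(5a,\Delta)$, such that each set $N(u)\cap X$ with $u\in U$ is contained in a member, and each vertex lies in fewer than $\Delta^2$ members.
\end{lem}

\begin{proof}
Start with the edgeless graph $J$ on $X$, and consider the vertices $u\in U$ in turn. If $u$ has two neighbors in $X$ that are not yet adjacent in $J$, add one such edge to $J$ and call $u$ \emph{used}. Subdividing each edge of $J$ once gives a subgraph of $G$, so $J$ is $2a$-degenerate. Order $X$ so that each vertex has at most $2a$ later neighbors in $J$.

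The family consists of the empty set, the sets $N(u)\cap X$ for used vertices $u$, and the sets formed by a vertex of $X$ and its later neighbors in $J$. If $u$ is not used, then $N(u)\cap X$ is a clique of $J$, so it is contained in a member. The bound on the sizes is clear. A vertex lies in at most $\Delta$ sets of the last kind. It is adjacent to at most $\binom\Delta2$ used vertices, since these correspond to distinct pairs in a set of at most $\Delta$ vertices. Finally, $\Delta+\binom\Delta2<\Delta^2$.
\end{proof}

We now construct the orders. Inside a block we follow~\cite{MM26} in combining levels, a random palette and the local lemma. Each block gets its own palette, chosen to fit the decisions already made above it.

\begin{prop}\label{pro:tame}
Every $p$-tame graph $G$ has boxicity $O(\nabla(G)\log p)$.
\end{prop}

\begin{proof}
Take $a$, $\Delta$ and the block forest from Lemma~\ref{lem:blocks}. Let $k=19a$ and $q=32k$, and let $R$ be the least power of two with $2^R\ge256\Delta^{11}$. Thus $R=O(\log p)$.

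Apply Lemma~\ref{lem:levels} to the subgraph induced by each block, with $d=\min(2a,\Delta)$. Each vertex $v$ gets a \emph{level} $\ell(v)$, and the levels of adjacent vertices in a block differ by less than $R$. For a vertex $u$ of a block $P$, the set
\[N^\uparrow[u]=\{x\in N[u]\cap P:\ell(x)\ge\ell(u)\}\]
has at most $\min(k,\Delta)$ vertices.

\smallskip

We attach two families to each block $P$. Let $\cA_P$ be given by Lemma~\ref{lem:traces} with $X=N(C(P))$ and $U=C(P)$. By (i), the lemma applies and $|\cA_P|\le\Delta^3$. The lemma also applies with $X=P$ and $U=C(P)\setminus P$, by (ii) for $P$ and (i) for the children of $P$. Let $\cB_P$ consist of the resulting family and of the sets $N^\uparrow[u]$ for $u\in P$. The members of both families have at most $\min(k,\Delta)$ vertices. Each vertex lies in at most $2\Delta^2$ members of $\cB_P$, so each member of $\cB_P$ meets at most $2\Delta^3$ others.

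\smallskip

We claim that there are maps $f_0,\ldots,f_{R-1}\colon V(G)\to\{1,\ldots,q\}$ with the following property.
\begin{enumerate}
\item[$(*)$] For every block $P$ and all $v\in P$, $A\in\cA_P$ and $B\in\cB_P$, there is a set $W\subseteq B$ with $|W|\le1$ such that $f_j(v)\notin f_j(A\cup(B\setminus W))$ for more than $R/2$ indices $j$.
\end{enumerate}
We define the maps block by block, top-down. When we reach $P$, they are already defined on the members of $\cA_P$. Let $\Gamma$ be a set of $16\Delta^5$ colors, and let $\varphi_0,\ldots,\varphi_{R-1}\colon\Gamma\to\{1,\ldots,q\}$ be independent uniformly random maps. Call a set $X\subseteq\Gamma$ \emph{bad} if there are $A\in\cA_P$ and $\gamma\in\Gamma$ such that
\[\varphi_j(\gamma)\in f_j(A)\cup\varphi_j(X\setminus\{\gamma\})\]
for at least $R/2$ indices $j$. Supersets of bad sets are bad.

For fixed $A$, $\gamma$ and $X$ with $|X|\le k$, the $R$ displayed events are independent, and each has probability at most $2k/q=1/16$. So $X$ is bad with probability at most
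\[\Delta^3\cdot16\Delta^5\cdot2^R\cdot16^{-R/2}\le\frac1{16\Delta^3}.\]
By averaging, we can fix the maps $\varphi_j$ so that $k$ independent uniform colors form a bad set with probability at most $1/(16\Delta^3)$.

Now take a uniformly random coloring $c\colon P\to\Gamma$. For $B\in\cB_P$, consider the event that $c$ is not injective on $B$ or that $c(B)$ is bad. Its probability is at most $\Delta^2/|\Gamma|+1/(16\Delta^3)=1/(8\Delta^3)$. It is mutually independent of all but at most $2\Delta^3$ other such events. By the Lov\'asz Local Lemma, some coloring $c$ avoids them all. Setting $f_j=\varphi_j\circ c$ on $P$ gives $(*)$, with $W=\{w\in B:c(w)=c(v)\}$. This proves the claim.

\smallskip

Let $g_j(v)\in\{0,1\}$ be the inner product modulo 2 of the binary expansions of $j$ and of $\ell(v)\bmod R$. If $0<|\ell(v)-\ell(w)|<R$, then $g_j(v)\ne g_j(w)$ for exactly $R/2$ indices $j$.

We define three orders $\pi_1,\pi_2,\pi_3$, each of which lists the blocks top-down. Inside a block, $\pi_1$ lists the vertices by decreasing level, with ties broken arbitrarily. The order $\pi_2$ does the same with ties broken in the opposite way. The order $\pi_3$ reverses $\pi_1$ inside each block. For each index $j$, each of the $2q$ possible values of the pair $(f_j,g_j)$, and each $i\in\{1,2,3\}$, we form an order as follows. The vertices with the given value are \emph{active} and come first, in the order $\pi_i$, and the other vertices follow. By Lemma~\ref{lem:orders}, it suffices to show that these $6qR=O(a\log p)$ orders separate every non-edge $uv$ with $v$ in a block $P$ and $u\in C(P)$.

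\smallskip

If $u\in P$, assume by symmetry that $\ell(u)\le\ell(v)$, and let $B=N^\uparrow[u]$. Otherwise, let $B\in\cB_P$ contain $N(u)\cap P$. In both cases, let $A\in\cA_P$ contain $N(u)\cap N(C(P))$. Take $W$ as in $(*)$, and call the indices given by $(*)$ \emph{good}. Consider an order with a good index in which $v$ is active. No vertex of $A\cup(B\setminus W)$ is active, and all vertices of $C(P)\setminus P$ come after $v$.

If $u\notin P$, the only vertex of $N[u]$ that can precede $v$ is a vertex $w\in W$. Since $v\notin N[u]$ we have $w\ne v$, and one of $\pi_1,\pi_3$ puts $v$ before $w$.

If $u\in P$, we use $\pi_1$ or $\pi_2$. The vertices of $(N[u]\cap P)\setminus B$ have level less than $\ell(v)$, so they come after $v$. Again only a vertex $w\in W$ remains, and $w\ne v$. If $\ell(w)\le\ell(v)$, then one of $\pi_1,\pi_2$ puts $v$ before $w$. Otherwise $0<\ell(w)-\ell(v)\le\ell(w)-\ell(u)<R$. Since more than half of the indices are good, we can choose a good index $j$ with $g_j(w)\ne g_j(v)$, and then $w$ is not active. In all cases $v$ precedes $N[u]$, as desired.
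\end{proof}

We can now prove the main result of this section. The reduction to tame graphs is the layering argument used for low treewidth colorings in~\cite{DeV04}.

\begin{thm}\label{th:main}
There is a constant $c_2$ such that for all $r\ge2$, every graph $G$ with no subdivision of $K_r$ satisfies $\bo(G)\le c_2\nabla(G)\log r$.
\end{thm}

\begin{proof}
Root the tree-decomposition given by Theorem~\ref{th:struct}. For each torso of type (b), fix the deleted set and a layering of the rest. Color each vertex $v$ according to the highest bag containing it. If the torso of this bag has type (b) and $v$ lies in its layer $V_i$, then $v$ gets color $i\bmod 3$. Otherwise $v$ gets color 0.

Let $U$ be the union of two color classes, and restrict the decomposition to $U$. Let $Z$ be a torso of type (b). Remove from $Z[U]$ the deleted set and the vertices of the parent bag, at most $2h$ vertices in total. Each remaining component lies in two consecutive layers. Hence $Z[U]$ has a tree-decomposition with bags of size at most $4h$. Each clique of $Z[U]$ lies in one of these bags, so we can substitute this decomposition for the bag of $Z$, keeping the same adhesion sets towards the adjacent bags. Doing this for every torso of type (b) shows that $G[U]$ is $4h$-tame.

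By Proposition~\ref{pro:tame}, $\bo(G[U])=O(\nabla(G)\log r)$. Adding the vertices outside $U$ as universal vertices does not increase the boxicity. Any two vertices lie together in one of the three sets $U$, so $\bo(G)$ is at most the sum of the three values $\bo(G[U])$.
\end{proof}

\begin{cor}\label{cor:sub}
There is a constant $c_3$ such that if $H$ has $s\ge2$ edges and no isolated vertex, then every graph $G$ with no subdivision of $H$ has boxicity at most $c_3\,s\log s$.
\end{cor}

\begin{proof}
Since $H$ has at most $2s$ vertices, $G$ has no subdivision of $K_{2s}$. So it suffices to recall why $\nabla(G)\le28s$. A graph of average degree at least $56s$ has a $14s$-connected subgraph~\cite{Mad72}. In this subgraph, choose a branch vertex for each $i\in V(H)$, together with $\deg_H(i)$ of its neighbors, all these vertices being distinct. After deleting the branch vertices, the subgraph is still $10s$-connected, and hence $s$-linked~\cite{TW05}. Linking the chosen neighbors in pairs gives a subdivision of $H$.
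\end{proof}

There are graphs of maximum degree less than $s$ and boxicity $\Omega(s\log s)$~\cite{EKT91,ABC11}. So Corollary~\ref{cor:sub} is optimal for $H=K_{1,s}$.

For $H=K_t$ it is optimal up to the logarithmic factor. Indeed, a subdivision of $K_t$ in a bipartite graph has more than $t^2/4$ vertices, since each pair of branch vertices on the same side needs its own subdivision vertex. On the other hand, $K_{n,n}$ minus a perfect matching has boxicity at least $n/2$~\cite{ABC11}. Taking $n=\lfloor t^2/8\rfloor$ gives the lower bound $\Omega(t^2)$.

\medskip

An \emph{immersion} of $K_t$ consists of $t$ vertices that are pairwise joined by edge-disjoint paths. A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge.

\begin{cor}\label{cor:classes}
Let $t\ge2$ and $k\ge2$.
\begin{enumerate}
\item[(a)] Graphs with no immersion of $K_t$ have boxicity $O(t\log t)$.
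\item[(b)] Graphs with Colin de Verdi\`ere invariant at most $k$ have boxicity $O(k\log^{3/2}k)$.
\item[(c)] $k$-planar graphs have boxicity $O(\sqrt k\log k)$.
\end{enumerate}
\end{cor}

\begin{proof}
Minimum degree $200t$ forces an immersion of $K_t$~\cite{DeV14}. So in (a) we have $\nabla(G)=O(t)$, and Theorem~\ref{th:main} applies with $r=t$. The graphs in (b) have no $K_{k+2}$-minor~\cite{Col90}. So $\nabla(G)=O(k\sqrt{\log k})$ by~\cite{Kos84,Tho84}, and we take $r=k+2$.

For (c), a graph $J$ as in the definition of $\nabla(G)$ is $2k$-planar, so $\nabla(G)=O(\sqrt k)$ by~\cite{PT97}. Moreover, $G$ has layered treewidth at most $6(k+1)$~\cite{DEW17}. If we color the layers modulo 3, any two colors induce a graph of treewidth less than $12(k+1)$, which is $12(k+1)$-tame. We conclude as in the proof of Theorem~\ref{th:main}.
\end{proof}

The bound in (a) is optimal, since graphs of maximum degree $t-2$ have no immersion of $K_t$. The random graphs used in~\cite{Esp16} give the lower bound $\Omega(k\sqrt{\log k})$ in (b). They also give $\Omega(\sqrt{k\log k})$ in (c), because every graph with at most $k$ edges is $k$-planar. The previous upper bound in (c) was $O(k)$~\cite{SW20}.

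\bigskip

The \emph{dimension} of a poset is the least number of linear orders whose intersection is the poset. It is at most twice the boxicity of the comparability graph~\cite{ABC11}. The \emph{adjacency poset} of a graph $G$ has two elements $v,v'$ for each vertex $v$, and its only strict relations are $u<v'$ for adjacent vertices $u,v$. Its dimension is at most $2\,\bo(G)+\chi(G)+4$~\cite{EJ13}. The proof of Theorem~\ref{th:sigma} shows that $G$ has no subdivision of some connected graph with $O(\sigma(G))$ edges. Hence, by the proof of Corollary~\ref{cor:sub}, $\chi(G)\le2\nabla(G)+1=O(\sigma(G))$. We obtain the following two bounds. Complete graphs show that the first is optimal up to a constant factor, and the posets of~\cite{EKT91} do the same for the second.

\begin{cor}
The adjacency poset of a graph $G$ with at least two vertices has dimension $O(\sigma(G))$. If $H$ has $s\ge2$ edges and no isolated vertex, then every poset whose comparability graph has no subdivision of $H$ has dimension $O(s\log s)$.
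\end{cor}

\end{document}
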